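\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=30mm,bottom=30mm,left=22mm,right=22mm]{geometry}
\usepackage{url,hyperref}

\title{A Short Proof of Pl\"unnecke's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\begin{abstract}
Pl\"unnecke's inequality states that the magnification ratios of a commutative graph satisfy $D_1\geq D_2^{1/2}\geq\dots\geq D_h^{1/h}$. We give a short, self-contained proof. It uses neither Menger's theorem nor Cartesian products, and it also dispenses with the separating sets of minimum weight on which Petridis's proof is built. There is one lemma: in a commutative graph without dead ends, if every subset of a layer expands by a factor $C$, then so does every subset of the layer below. The inequality follows by applying it after the removal of one maximal set of slow growth.
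\end{abstract}

\section{Introduction}
\label{Introduction}

Many of the basic estimates for sumsets come from an inequality of Pl\"unnecke about directed graphs. It applies to graphs with layers $V_0,\dots,V_h$ that satisfy two matching conditions modelled on the commutativity of addition. These are the commutative graphs, defined in Section~\ref{Commutative Graphs}. If $\im^{(i)}(Z)$ denotes the set of vertices reached from $Z$ in $i$ steps, then the growth of such a graph $G$ is measured by its magnification ratios
\[
D_i(G)=\min_{\emptyset\neq Z\subseteq V_0}\frac{|\im^{(i)}(Z)|}{|Z|}.
\]
The following result was published in \cite{Plunnecke1970}.

\begin{theorem}[Pl\"unnecke]\label{Plunnecke}
Every commutative graph $G$ with layers $V_0,\dots,V_h$ satisfies
\[
D_1(G)\geq D_2(G)^{1/2}\geq\dots\geq D_h(G)^{1/h}.
\]
In particular, if $D_h(G)=\Delta^h$ with $\Delta\geq 0$, then $D_i(G)\geq\Delta^i$ for $1\leq i\leq h$.
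\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{Plunnecke}.

The classical proof, in the form given to it by Ruzsa \cite{Ruzsa1989,Ruzsa1991}, depends on Menger's theorem and on Cartesian products of graphs. Petridis \cite{PetridisGraph} removed both by studying separating sets of minimum weight. His is the simplest earlier proof of the full theorem that we know of, and it is our point of comparison. It was extended to measure graphs by Bulinski and Fish \cite{BulinskiFish}, and its central edge count was adapted to a model-theoretic setting by He and Starchenko \cite{HeStarchenko}.

More direct arguments exist for sumsets. A second, very short proof of Petridis \cite{PetridisGroups} gives $D_h\leq D_1^h$ for addition graphs, and Nair, Namayandeh and Zhu \cite{NNZ} have recently obtained this bound and its version for different summands by means of entropy. Both arguments use the group operation, and neither treats general commutative graphs.

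The present proof covers all commutative graphs and all pairs of indices. It consists of a double count on three consecutive layers and a single extremal choice. No separating set is minimised or moved, no case of equality is analysed, and no outside result is quoted.

Three of the devices we use have precedents. The closest relative of our lemma is \cite[Lemma~3.5]{PetridisGraph}, from which we take the idea of adding up an expansion inequality over level sets; there they are level sets of the degree. Weighting edges by reciprocals of degrees is a familiar way of verifying Hall's condition. Choosing a maximal set of slow growth and discarding its image is a step in the proof of \cite[Theorem~2.3]{PetridisSumsets}, where the set lies in the bottom layer and Pl\"unnecke's inequality is an input. What appears to be new is the comparison of weights along an edge in Section~\ref{Weights}, and the deduction of Theorem~\ref{Plunnecke} from the resulting lemma.

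Section~\ref{Commutative Graphs} contains the definitions and two standard properties of commutative graphs. The proof occupies Sections~\ref{Expanding layers} and~\ref{Weights}.

\section{Commutative Graphs}
\label{Commutative Graphs}

Everything in this section is standard \cite{Nathanson1996,Ruzsa2009,Tao-Vu2006}. Our notation is that of \cite{PetridisGraph}.

\subsection{Definition and notation}

A \emph{layered graph} $G$ is a finite directed graph whose vertices are partitioned into \emph{layers} $V_0,\dots,V_h$, with every edge going from some $V_i$ to $V_{i+1}$. Magnification ratios are defined when $V_0\neq\emptyset$. For a set of vertices $S$ we write $\im(S)$ for the set of its out-neighbours, $\im^{-1}(S)$ for the set of its in-neighbours, and $\im^{(i)}(S)$ for the set of endpoints of directed paths with $i$ edges that start in $S$. The \emph{outgoing degree} of a vertex $v$ is $d^+(v)=|\im(v)|$. A subscript, as in $\im_H(S)$, indicates that the operation is carried out in a subgraph $H$.

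A layered graph is \emph{commutative} if it satisfies both of Pl\"unnecke's conditions.
\begin{itemize}
\item \emph{Upward condition.} For every edge $uv$ there is an injection $\varphi\colon\im(v)\to\im(u)$ such that $\varphi(w)w$ is an edge for each $w\in\im(v)$.
\item \emph{Downward condition.} For every edge $vw$ there is an injection $\psi\colon\im^{-1}(v)\to\im^{-1}(w)$ such that $u\psi(u)$ is an edge for each $u\in\im^{-1}(v)$.
\end{itemize}
The motivating example is the \emph{addition graph} of finite sets $A$ and $B$ in a commutative group. Its layers are disjoint copies of the sets $A+iB$, and $x$ is joined to $x+b$ in the next layer for each $b\in B$.

For $X\subseteq V_0$ and $Y\subseteq V_k$, the \emph{channel} between $X$ and $Y$ is the subgraph induced on the vertices that lie on directed paths from $X$ to $Y$. It has $k+1$ layers, and it may be empty. By construction it has \emph{no dead ends}, by which we mean that every vertex outside its top layer has an out-neighbour in it.

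\subsection{Properties of commutative graphs}

We need two facts about a commutative graph $G$.

\medskip
(1) \emph{If $uv$ is an edge, then $d^+(v)\leq d^+(u)$.} This holds because $\varphi$ is injective.

\medskip
(2) \emph{Every channel $H$ in $G$ is commutative.} Indeed, if $u,x,w$ is a directed path in $G$ whose ends $u$ and $w$ are in $H$, then $x$ is in $H$. So for an edge of $H$ the injections $\varphi$ and $\psi$ send vertices of $H$ to vertices of $H$, and their restrictions verify the two conditions for $H$.

\section{Proof of Pl\"unnecke's Inequality}
\label{Proof}

\subsection{Outline of the earlier proofs}

The earlier proofs are organised around separating sets, that is, sets which meet every path from $V_0$ to $V_h$. Pl\"unnecke and Ruzsa use Menger's theorem to treat the case $\Delta=1$, and Cartesian products to pass to general $\Delta$.

Petridis gives the vertices of $V_i$ weight $\Delta^{-i}$ and shows that a separating set of minimum weight can be moved, one layer at a time, into $V_0\cup V_h$. For each move he isolates a three-layer subgraph whose middle layer is itself a minimum separating set. He partitions that layer twice, by incoming and by outgoing degree, and obtains two opposite inequalities between numbers of edges. The sizes of the layers are then recovered from the fact that equality must hold throughout.

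We replace all of this by a one-sided statement about expansion.

\subsection{Expanding layers}
\label{Expanding layers}

\begin{definition}
Let $C>0$. A layer $U$ of a layered graph $H$ is \emph{$C$-expanding} if $|\im_H(S)|\geq C|S|$ for every $S\subseteq U$.
\end{definition}

\begin{lemma}\label{Descent}
Let $H$ be a commutative graph with layers $U_0,\dots,U_k$ and no dead ends, and let $1\leq j<k$. If $U_j$ is $C$-expanding, then so is $U_{j-1}$.
\end{lemma}

The lemma is proved in the next subsection. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{Plunnecke}]
Fix $1\leq i<h$ and put $C=D_{i+1}(G)^{1/(i+1)}$. We may assume that $C>0$. Given $Z\subseteq V_0$, we must show that $W=\im^{(i)}(Z)$ has at least $C^i|Z|$ elements.

Let $A$ be a maximal subset of $W$, possibly empty, with
\[
|\im(A)|\leq C|A|.
\]
No non-empty subset of $W\setminus A$ can be added to $A$ without violating this bound, so
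\begin{equation}\label{maximal}
|\im(S)\setminus\im(A)|\geq C|S|\qquad\text{for all }S\subseteq W\setminus A.
\end{equation}

Let $H$ be the channel between $Z$ and $V_{i+1}\setminus\im(A)$, with layers $U_0,\dots,U_{i+1}$. Each vertex of $U_i$ lies in $W$ and has an out-neighbour outside $\im(A)$, so $U_i\subseteq W\setminus A$. For $S\subseteq U_i$ we have $\im_H(S)=\im(S)\setminus\im(A)$, and so \eqref{maximal} shows that $U_i$ is $C$-expanding in $H$. By property~(2) and Lemma~\ref{Descent}, so are $U_{i-1},\dots,U_0$. Hence
\[
|W\setminus A|\geq|U_i|\geq C|U_{i-1}|\geq\dots\geq C^i|U_0|.
\]
On the other hand, every path from $Z\setminus U_0$ to $V_{i+1}$ ends in $\im(A)$, by the definition of $H$. The choice of $C$ therefore gives
\[
C|A|\geq|\im(A)|\geq|\im^{(i+1)}(Z\setminus U_0)|\geq C^{i+1}|Z\setminus U_0|.
\]
Dividing the second estimate by $C$ and adding it to the first, we get $|W|\geq C^i|Z|$.
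\end{proof}

\subsection{Weights on three layers}
\label{Weights}

It remains to prove the lemma. Throughout this subsection images and degrees are taken in $H$.

\begin{proof}[Proof of Lemma~\ref{Descent}]
Fix $Z\subseteq U_{j-1}$. Let each vertex of $Z$, and each vertex of $\im(Z)$, share one unit of weight equally among its out-neighbours. This is possible because there are no dead ends. The weights received by $v\in U_j$ and by $w\in U_{j+1}$ are
\[
f(v)=\sum_{u\in Z\cap\im^{-1}(v)}\frac{1}{d^+(u)}
\qquad\text{and}\qquad
g(w)=\sum_{x\in\im(Z)\cap\im^{-1}(w)}\frac{1}{d^+(x)},
\]
and their totals are $\sum_v f(v)=|Z|$ and $\sum_w g(w)=|\im(Z)|$.

We claim that
\begin{equation}\label{monotone}
f(v)\leq g(w)\qquad\text{for every edge $vw$ from $U_j$ to $U_{j+1}$.}
\end{equation}
Take the injection $\psi$ that the downward condition provides for $vw$, and let $u\in Z\cap\im^{-1}(v)$. Since $u\psi(u)$ is an edge, $\psi(u)$ lies in $\im(Z)\cap\im^{-1}(w)$, and $1/d^+(u)\leq 1/d^+(\psi(u))$ by property~(1). So the terms of $f(v)$ are bounded by distinct terms of $g(w)$, which proves the claim.

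By \eqref{monotone}, for every $t>0$ the image of the set $\{v:f(v)>t\}$ is contained in $\{w:g(w)>t\}$. As $U_j$ is $C$-expanding,
\[
|\im(Z)|=\int_0^\infty|\{w:g(w)>t\}|\,dt\;\geq\; C\int_0^\infty|\{v:f(v)>t\}|\,dt=C|Z|.\qedhere
\]
\end{proof}

\begin{remark}
The argument can be read in the language of \cite{PetridisGraph}. Give the vertices of $V_j$ weight $C^{-j}$. In the proof of Theorem~\ref{Plunnecke}, the set $U_0\cup\im(A)$ separates $Z$ from $V_{i+1}$, lies in the two outer layers, and weighs no more than $W$. Thus the kind of separating set that Petridis reaches by successive moves is here written down directly from $A$.
\end{remark}

\end{document}
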